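\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The optimal bound on the mass-to-radius ratio of non-compact field
configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static spherical configurations with $p\geq0$ and $p+2p_T\leq\Omega\rho$ are
known to obey Andr\'easson's inequality $2m/r\leq1-(1+2\Omega)^{-2}$, which is
saturated by an infinitely thin shell. A radial pressure that falls no faster
than $r^{-(\gamma+4)}$ excludes such a shell, and for this non-compact class
Hod derived a $\gamma$-dependent bound. Here we determine the best possible
bound for every $\Omega>0$ and every $\gamma$. It equals $2\Omega/(1+2\Omega)$
if and only if $\gamma\leq2\Omega-1$. For larger $\gamma$ it is the turning
value of one explicitly specified solution of a first-order differential
equation, and it approaches Andr\'easson's constant from below at the rate
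$\ln\gamma/\gamma$. In the canonical case $\Omega=1$, a pressure that falls no
faster than $r^{-5}$, $r^{-6}$ or $r^{-7}$ forces $2m/r\leq2/3$, $9/13$ or
$320/441$, where the best earlier bounds were $4/5$, $6/7$ and $8/9$. We also
find the optimal bound under the dominant energy condition. Optimality is
proved with smooth, non-compact solutions of finite mass.
\end{abstract}
\maketitle

\section{Introduction}

A static body cannot be arbitrarily close to forming a horizon unless its
stresses are extreme. The first quantitative statement of this kind is the
inequality $2M/R\leq8/9$, found by Schwarzschild \cite{Sch} for uniform fluid
spheres and extended by Buchdahl \cite{Buch} to fluids with non-increasing
density. Since such inequalities limit the gravitational redshift of a body,
they have been studied under many different assumptions on the matter; see
\cite{Bondi,Flor,Guv,And,KS,Alho,HodT,AR} and references therein.

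Andr\'easson \cite{And} dispensed with both isotropy and monotonicity. If the
energy density $\rho$ and the radial pressure $p$ are non-negative, and the
tangential pressure obeys $p+2p_T\leq\Omega\rho$, then
\begin{equation}\label{And}
\frac{2m(r)}{r}\leq C_\infty\equiv1-\frac{1}{(1+2\Omega)^2}\ .
\end{equation}
Karageorgis and Stalker \cite{KS} gave a phase-plane proof for $\Omega=1$, and
obtained the sharp constant $\simeq0.963$ under the dominant energy condition.
These constants are approached by bodies whose pressure drops to zero across a
very thin layer.

Hod \cite{Hod} considered the opposite situation, in which the matter has no
sharp edge and $r^{\gamma+4}p$ is non-decreasing. For $0\leq p\leq\rho$ his
bounds can be combined into
\begin{equation}\label{Hod}
\frac{2m}{r-2m}\leq\max\{2\Omega,1+\Omega\}+2\max\{\gamma,0\}\ .
\end{equation}
For $\Omega=1$ and $\gamma\geq0$ this reads
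$2m/r\leq(2+2\gamma)/(3+2\gamma)$. It is weaker than (\ref{And}) once
$\gamma>3$, so it cannot be optimal in general. To our knowledge, the smaller
of (\ref{And}) and (\ref{Hod}) has remained the best available bound for this
class.

In this work we find the exact supremum of $2m/r$ over the class. It is
strictly below (\ref{And}) for all parameter values. It is also strictly below
the bound given by (\ref{Hod}), except when $\Omega\geq1$ and $\gamma\leq0$,
where the two agree. We use the phase plane of Bondi \cite{Bondi} and a
monotone quantity taken from \cite{KS}. The new ingredient is a second
differential inequality in this plane, which incorporates the limit on the
pressure gradient and singles out an extremal curve.

Section II sets out the field equations and the assumptions. Section III gives
elementary bounds in the canonical case $\Omega=1$. The general bound is
derived in Sec. IV and shown to be optimal in Sec. V. Section VI treats large
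$\gamma$, and Sec. VII collects the results.

\section{The Einstein-matter equations}

We use units $G=c=1$ and the line element
\begin{equation}
ds^2=-e^{-2\delta}\mu\,dt^2+\mu^{-1}dr^2
+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
where $\mu=1-2m(r)/r>0$. The functions $\rho$, $p$ and $p_T$ are smooth and the
center is regular, so that $m=O(r^3)$. The field equations are
$m'=4\pi r^2\rho$, $\delta'=-4\pi r(\rho+p)/\mu$, and
\begin{equation}\label{TOV}
rp'=2(p_T-p)-h(\rho+p),\qquad h\equiv\frac{m+4\pi r^3p}{r-2m}\ .
\end{equation}
Introduce the dimensionless variables
\begin{equation}
x=2m/r,\qquad y=8\pi r^2p,\qquad z=8\pi r^2\rho,
\end{equation}
and let a dot denote the derivative with respect to $\ell=\ln r$. Then
$\mu=1-x$, $h=(x+y)/(2\mu)$, and
\begin{equation}\label{sys}
\dot x=z-x,\qquad \dot y=16\pi r^2p_T-h(y+z).
\end{equation}
A configuration thus traces a curve in the $(x,y)$ plane that starts at the
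origin.

Throughout we assume $\rho\geq0$, $p\geq0$, and the decay condition
\begin{equation}\label{decay}
P'\geq0,\qquad P\equiv r^{\gamma+4}p\ .
\end{equation}
In addition we impose one of two energy conditions:
\begin{itemize}
\item The trace condition (TC), $p+2p_T\leq\Omega\rho$ with $\Omega>0$. The
canonical value $\Omega=1$ says that the energy-momentum tensor has
non-positive trace.
\item The dominant energy condition (DEC), $p\leq\rho$ and $|p_T|\leq\rho$.
\end{itemize}
Both imply an inequality $ap+2p_T\leq\Omega\rho$, with $a=1$ for the TC and
$(a,\Omega)=(0,2)$ for the DEC. We treat them together, writing
\begin{equation}
n=1+2\Omega,\qquad\lambda=\gamma+2,\qquad k=\lambda-a\ .
\end{equation}
We shall need three functions on the plane:
\begin{align}
\Delta&=h-\Omega=\frac{nx+y-2\Omega}{2\mu}\ ,\label{Delta}\\
N&=x\Delta+(a+h)y\ ,\\
E&=\lambda y-N=(k-\Omega)y-(x+y)\Delta\ .\label{E}
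\end{align}
Equivalent forms of the last one are $E=(k-h)y-x\Delta$ and
\begin{equation}\label{quad}
2\mu E=-y^2+2(k\mu-x)y-x(x-2\Omega\mu).
\end{equation}
By Eq. (\ref{sys}), the energy and decay conditions give
\begin{align}
\dot y+\dot x\Delta+N&=8\pi r^2(ap+2p_T-\Omega\rho)\leq0,\label{I1}\\
\dot y+\lambda y&=8\pi r^{-\gamma-1}P'\geq0.\label{I2}
\end{align}
Subtracting one from the other, we obtain
\begin{equation}\label{I3}
\dot x\Delta\leq E\ .
\end{equation}

\section{The canonical case}

Let $a=\Omega=1$, so that $k=\gamma+1$, and suppose that $x$ takes some value
greater than $2/3$. At the smallest radius where this value is reached,
$\dot x\geq0$. There $\Delta>0$ by (\ref{Delta}), so (\ref{I3}) requires
$E\geq0$:
\begin{equation}
y^2-2[(\gamma+1)\mu-x]y+x(x-2\mu)\leq0\ .
\end{equation}
The last term is positive. A solution $y\geq0$ therefore exists only if
$(\gamma+1)\mu>x$ and the discriminant is non-negative. Since $x>2\mu$, the
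first requirement forces $\gamma>1$. The second reads
$(\gamma+1)^2\mu\geq2\gamma x$. Hence
\begin{equation}\label{can1}
\sup_r\frac{2m(r)}{r}\leq\frac23
\end{equation}
for $\gamma\leq1$, and
\begin{equation}\label{can2}
\sup_r\frac{2m(r)}{r}\leq\frac{(\gamma+1)^2}{\gamma^2+4\gamma+1}
\end{equation}
for $\gamma>1$.

The bound (\ref{Hod}) is pointwise, whereas this argument compares different
radii. The pointwise statement can also be improved. Inequality (\ref{I3}) is
equivalent to $h(z+y)\leq z+(\gamma+1)y$. At any radius where $\rho>0$,
$0\leq p\leq\rho$ and $P'\geq0$ with $\gamma\geq0$, it gives
$h\leq1+\gamma/2$, and so $2m/r\leq(2+\gamma)/(3+\gamma)$.

We shall see that (\ref{can1}) is optimal. The estimate (\ref{can2}) tends to
$1$ as $\gamma\to\infty$, because it does not ask whether the required pressure
can be built up starting from a regular center. We now take this into account.

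\section{Generalized energy condition}

Let $x_c=2\Omega/n$. The argument of Sec. III applies to (\ref{quad}) for
general $a$ and $\Omega$. A value $x>x_c$ can be reached only if
$k\mu>x>2\Omega\mu$ and $k^2\mu\geq2(k-\Omega)x$. This separates two cases.

{\it Case I}: $k\leq2\Omega$.--- No value above $x_c$ is reached, so
\begin{equation}\label{caseI}
\sup_r\frac{2m(r)}{r}\leq\frac{2\Omega}{1+2\Omega}\ .
\end{equation}
This is the constant known for identically vanishing radial pressure; see
\cite{Flor} and Proposition 4.4 of \cite{AR}.

{\it Case II}: $k>2\Omega$.--- Now $E<0$ for all $x>\bar x$, where
\begin{equation}\label{xbar}
\bar x\equiv\frac{k^2}{k^2+2k-2\Omega}<1\ ,
\end{equation}
and so $x\leq\bar x$. To exceed $x_c$, a configuration must enter the region
$\Delta>0$. We first bound the value of $y$ at which it can enter, and then
find the curve that carries it farthest.

\subsection{The point of entry}

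Put $s=\sqrt\mu$ and, following \cite{KS}, define $W=(1+y)/s+ns$.
Differentiating and using (\ref{I1}), one finds
\begin{equation}\label{Wdot}
s\dot W=\dot y+\dot x\Delta\leq-N\ .
\end{equation}
In both classes $W$ is bounded above by a constant $W_*$.

For the TC, $W_*=n+1$. The proof given in \cite{KS} for $\Omega=1$ extends as
follows. We have
\begin{equation}\label{S}
W-(n+1)=\frac{y-S}{s}\ ,\qquad S\equiv(1-s)(ns-1).
\end{equation}
On the curve $y=S$,
\begin{equation}\label{NS}
x+y=(n+1)s(1-s),\quad N=\tfrac12n(n+1)(1-s)^2 .
\end{equation}
The function $N=(x+y)^2/(2\mu)+y-\Omega x$ increases with $y$ when $x+y\geq0$.
Thus $N>0$, and $W$ decreases, wherever $W>n+1$. Since $W=n+1$ at the center,
$W\leq n+1$ everywhere.

For the DEC we quote Theorem 4.1(5), Remark 4.4 and Sec. 5.5 of \cite{KS}: if
$0\leq p\leq\rho$ and $p_T\leq\rho$, then $W\leq W_*$. Here $W_*$ is the value
of $W$ at the point where the regular stiff-fluid solution, $p=p_T=\rho$,
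leaves the region $N\leq0$. The value given there is $W_*^2\simeq37.924$; our
proofs use only $36\leq W_*^2<40$.

On the line $\Delta=0$ we have $1+y=ns^2$, hence $W^2=4n(1+y)$. Therefore
$y\leq\eta$ on this line, where
\begin{equation}\label{eta}
\eta\equiv\frac{W_*^2}{4n}-1=
\begin{cases}\Omega^2/(1+2\Omega)&\text{(TC)},\\
0.896\ldots&\text{(DEC)}.\end{cases}
\end{equation}
In fact $y<\eta$ there. Equality would give $W=W_*$ and $N>0$, so $W$ would
exceed $W_*$ at slightly smaller radii. Let $A$ be the point of the line with
$y=\eta$:
\begin{equation}\label{A}
A=(x_A,\eta),\qquad x_A=(2\Omega-\eta)/n>0\ .
\end{equation}

\subsection{The extremal curve}

Let $\Gamma$ be the integral curve of $\lambda y\Delta\,dx+E\,dy=0$, that is, of
\begin{equation}\label{Abel}
\frac{dy}{dx}=-\frac{\lambda y\,(nx+y-2\Omega)}
{2(1-x)(\Omega x+ky)-(x+y)^2}\ ,
\end{equation}
which leaves $A$ in the direction of increasing $x$. At $A$ we have
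$E=(k-\Omega)\eta>0$, so the equation is regular, and $\Gamma$ enters the region
$\Delta>0$ horizontally. In that region it can be parametrized by
\begin{equation}\label{tail}
\dot y=-\lambda y,\qquad\dot x=E/\Delta\ .
\end{equation}
It is therefore a solution for which (\ref{I1}) and (\ref{I2}) are both
equalities.

The curve cannot return to $\Delta=0$ at a positive value of $y$, because
$E/\Delta\to+\infty$ there and $\Delta$ would be increasing. Nor can it cross
$x=\bar x$. Hence $\Gamma$ is a graph $x=X(y)$ over the whole interval
$0<y\leq\eta$, with $\Delta>0$ for $y<\eta$.

The function $E$ must vanish somewhere on $\Gamma$. Otherwise $x$ would increase
to a limit as $\ell\to\infty$ and $y\to0$. By (\ref{E}), $E>0$ would force
$\Delta\to0$, so the limit would be $x_c$. Then $x<x_c$, which gives
$2\mu\Delta<y$ and
\begin{equation}
\dot x>2\mu(k-\Omega)-x-y\longrightarrow\frac{2(k-2\Omega)}{n}>0\ .
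\end{equation}
This is impossible for a bounded function $x$.

Let $B=(C,y_B)$ be the first point of $\Gamma$ at which $E=0$. Since $\dot x=0$,
$\dot y<0$ and $\dot E\leq0$ at $B$, we have $\partial_yE\geq0$ there. We now
use the following property.

$(\ast)$ {\it If $E=0$ and $\partial_yE\geq0$ at a point $(x_1,y_1)$ with
$y_1>0$, then $E<0$ for all $x\geq x_1$ and $0\leq y<y_1$.}

For $x=x_1$ this follows from the strict concavity of (\ref{quad}) in $y$. By
(\ref{E}), $E<0$ implies $\Delta>0$, and then $E$ decreases further as $x$
increases. This proves $(\ast)$.

Applied at $B$, property $(\ast)$ shows that $\Gamma$ never passes to the right
of $x=C$. It also gives $E(C,0)<0$. Thus
\begin{equation}\label{C}
C=\max_{0<y\leq\eta}X(y),\qquad x_c<C\leq\bar x\ .
\end{equation}
Moreover, $y_B$ is the smaller root of (\ref{quad}) at $x=C$. The sum of the
roots is less than $2k$ and their product is less than $C^2$, so
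\begin{equation}\label{yB}
y_B<k,\qquad y_B<C<1\ .
\end{equation}

\subsection{The upper bound}

Return to an arbitrary configuration. Where $\Delta\leq0$ we have
$x\leq x_c<C$. Consider a maximal interval of radii on which $\Delta>0$. It
begins at some $r_1>0$ with $\Delta=0$ and $y(r_1)<\eta$. On this interval
(\ref{I1}) reads
\begin{equation}
\dot y\leq-z\Delta-(a+h)y\leq0\ .
\end{equation}
If $y(r_1)$ were zero, both $y$ and $z$ would vanish on the interval. Then $x$
would decrease and $\Delta$ could not become positive. Hence $y(r_1)>0$, and
(\ref{I2}) keeps $y$ positive. The function $v=x-X(y)$ is therefore defined on
the whole interval, and it is negative at $r_1$.

Since $N>0$ on the interval, (\ref{I1}) and (\ref{I2}) combine to give the key
inequality
\begin{align}
\lambda y\Delta\,\dot x+E\,\dot y
={}&\lambda y\,(\dot y+\dot x\Delta+N)\nonumber\\
&-N(\dot y+\lambda y)\leq0\ .\label{key}
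\end{align}
With $F=-E/(\lambda y\Delta)$ this says $\dot x\leq F(x,y)\dot y$, whereas
$dX/dy=F(X,y)$. Consequently
\begin{equation}
\dot v\leq\big[F(x,y)-F(X(y),y)\big]\dot y\ .
\end{equation}
Suppose that $v$ had a first zero. The function $F$ is smooth near the
corresponding point, so just before it $\dot v\leq K|v|=-Kv$ for some constant
$K$. Then $ve^{K\ell}$ would be negative and non-increasing, and could not reach
zero. Hence $x<X(y)$ throughout the interval. We have proved that in Case II
\begin{equation}\label{main}
\boxed{\ \frac{2m(r)}{r}<C\quad\text{for all }r,\ }
\end{equation}
where $C$ is the value of $x$ at which the solution of (\ref{Abel}) starting
from (\ref{A}) first acquires a vertical tangent.

We can now compare with the earlier bounds. Along $\Gamma$ we have
$s\dot W=-N<0$, so $1/s+ns<W_*$ at $B$. The largest $x$ allowed by
$1/s+ns\leq W_*$ is Andr\'easson's constant for the TC, and the
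Karageorgis--Stalker constant for the DEC. Thus $C$ is strictly smaller than
these. Furthermore, (\ref{xbar}) gives
\begin{equation}
\frac{C}{1-C}\leq\frac{k^2}{2(k-\Omega)}<k\ ,
\end{equation}
and for the TC $k=\gamma+1$ is smaller than the right-hand side of (\ref{Hod}).
In Case I, (\ref{caseI}) coincides with (\ref{Hod}) for $\Omega\geq1$ and
$\gamma\leq0$, and is strictly stronger otherwise.

\section{Optimality of the bounds}

We now construct solutions that approach (\ref{caseI}) and (\ref{main}). They
are smooth and asymptotically flat, have finite mass, and have $\rho>0$
everywhere. For $\gamma>-1$ they also have $p>0$ everywhere. In the TC class
they satisfy $p\leq\rho$ whenever $\Omega\leq5$, and the full DEC whenever
$\Omega\leq2$.

{\it Case I}: $k\leq2\Omega$.--- For $\gamma>-1$ take
\begin{equation}
\rho=\rho_0(1+r^2)^{-(\gamma+4)/2},\qquad p=\epsilon\rho\ ,
\end{equation}
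and define $p_T$ by (\ref{TOV}). The mass is finite and (\ref{decay}) holds.
Choose $\rho_0$ so that $\max x$ is any prescribed positive number below $x_c$.
As $\epsilon\to0$,
\begin{equation}
\frac{2p_T}{\rho}=\epsilon\Big(2+\frac{r\rho'}{\rho}\Big)+(1+\epsilon)h
\longrightarrow\frac{x}{2\mu}
\end{equation}
uniformly in $r$. The limit is non-negative and its maximum is below $\Omega$.
All the energy conditions therefore hold for small $\epsilon>0$. For
$\gamma\leq-1$, finite mass and $p\leq\rho$ force $p\equiv0$. In that range we
take $\epsilon=0$ and $\rho=\rho_0(1+r^2)^{-2}$.

{\it Case II}: $k>2\Omega$.--- Any smooth curve $(\ell,x,y)$ with $d\ell>0$ and
$x<1$ defines a solution, with $\rho$ and $p_T$ read off from (\ref{sys}). At a
given point $(x,y)$, each of our conditions is a linear homogeneous inequality
for $(d\ell,dx,dy)$. A convex combination of two allowed directions is thus
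allowed. We describe three vector fields and then join them.

{\it The core}.--- For the TC, take $\rho$ and $p$ constant, with
$0<p/\rho<\min\{1,\Omega/3\}$. Then $2p_T=2p+h(\rho+p)$, and all the conditions
hold strictly near the center. We stop at a small radius, at a point $Q$ where
$W$ is as close to $W_*=n+1$ as we please.

For the DEC, follow the stiff fluid of Sec. IV A to the point $Q$ where
$W=W_*$. Up to that point $N\leq0$, which implies $h<2$. Hence
$\dot y=2(1-h)y>-\lambda y$, and the decay condition holds. In both classes
$y>0$ and $\Delta<0$ at $Q$.

{\it The shell and its atmosphere}.--- Next put $p=\sigma\rho$ with $\sigma>0$,
and impose equality in (\ref{I1}). In terms of a parameter $\tau$ with
$d\tau=z\,d\ell$, we have $d\ell/d\tau=\sigma/y$ and
\begin{equation}\label{flow}
\frac{dx}{d\tau}=1-\frac{\sigma x}{y}\ ,\qquad
\frac{dy}{d\tau}=-\Delta-(a+h)\sigma\ .
\end{equation}
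In the region $y>0$, $h<k$, the decay condition is equivalent to
$\sigma\geq\sigma_*\equiv\Delta/(k-h)$. We choose the smooth positive function
\begin{equation}
\sigma=\tfrac12\Big(\sigma_*+\sqrt{\sigma_*^2+\epsilon^2}\Big)>\sigma_*\ .
\end{equation}
As $\epsilon\to0$ it converges uniformly to $\max\{0,\sigma_*\}$, and for this
limit the field (\ref{flow}) is locally Lipschitz.

Where $\Delta<0$, the limiting field has $\sigma=0$ and moves upward and to the
right along a level curve of $W$. Such curves describe infinitely thin shells
\cite{KS,AR}. The trajectory from $Q$ therefore meets the line $\Delta=0$ at
$A$ for the DEC, and arbitrarily close to $A$ for the TC.

Where $\Delta\geq0$, the limiting field equals
$(E,-\lambda y\Delta)/[(k-h)y]$. On the arc of $\Gamma$ from $A$ to $B$ we have
$h<k$, since $E\geq0$, and the field does not vanish. The trajectory from $A$
thus runs along this arc and reaches $B$ at a finite value of $\tau$. By
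continuous dependence on the initial point and on the field, the trajectory
from $Q$ comes arbitrarily close to $B$. Here one first fixes a sufficiently
small core (for the TC), and then takes $\epsilon$ small.

We must also check that $\sigma<1$. The condition $\sigma_*<1$ means
$h<H\equiv(k+\Omega)/2$. At any point with $h=H$, $z=y$ and
$\dot y=-\lambda y$, one finds
\begin{equation}\label{H}
2\mu\dot h=\dot y+(1+2h)\dot x=(\Omega+2-a)y-(k+\Omega).
\end{equation}
This applies to $\Gamma$, since $\sigma_*=1$ at $h=H$. The right-hand side is
negative for $y\leq\eta$ in the DEC class, where $\eta<1$ and $k>4$. It is also
negative in the TC class for $\Omega\leq5$, because
\begin{equation}
(\Omega+1)\,\Omega^2/n\leq3\Omega<k+\Omega\ .
\end{equation}
In these cases $\Gamma$, which starts at $h=\Omega<H$, never reaches $h=H$.
Hence $\sigma<1$ along our trajectory for small $\epsilon$. Since
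$2p_T=(\Omega-a\sigma)\rho$, we then have $|p_T|\leq\rho$ if $\Omega\leq2$.
At $B$ itself, $\sigma_*=y_B/C<1$ by (\ref{yB}), so $h<H$ near $B$ for every
$\Omega$.

{\it The outer region}.--- Starting near $B$, take $p=\rho$ and
\begin{equation}
\dot y=-\nu y,\qquad\nu=\nu_0+(\lambda-\nu_0)\frac{h}{H}\ ,
\end{equation}
where $\nu_0=\min\{\lambda,2\}>1$. Then $2p_T=(2h-\nu)\rho$. The decay
condition, the energy inequality and $p_T\geq-\rho$ amount to
\begin{equation}
\nu\leq\lambda,\qquad-2\leq2h-\nu\leq\Omega-a\ .
\end{equation}
These inequalities are affine in $h$ and hold at $h=0$ and at $h=H$. They
therefore hold in between.

By (\ref{yB}), $y$ decreases from a value below $\min\{1,k\}$. The right-hand
side of (\ref{H}) is then negative in both classes, so $h$ remains below $H$.
Thus $x<2H/(1+2H)$, and the solution extends to all radii. Finally
$\rho=p=O(r^{-2-\nu_0})$. The mass is therefore finite and $\delta$ has a limit
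at infinity, which we normalize to zero.

To join the three fields, parametrize each by $\tau$ and interpolate with smooth
convex weights over intervals of length $\epsilon$, one near $Q$ and one near
$B$. The two fields being joined are both allowed there, and are bounded
uniformly in $\epsilon$. The interpolation thus preserves all the conditions and
displaces the trajectory by $O(\epsilon)$. The resulting smooth solution has
$\max_r\{2m/r\}$ arbitrarily close to $C$, so (\ref{main}) is optimal.

For $\Omega>5$ this proves optimality in the TC class as defined in Sec. II, but
we do not claim that the examples obey $p\leq\rho$. That inequality is not used
in \cite{Hod} for $\Omega\geq1$.

\section{Steep pressure profiles}

We now estimate $C$ for large $\gamma$ in the TC class. By (\ref{NS}), on the
curve $y=S$,
\begin{equation}
E=(1-s)\big[\lambda(ns-1)-n(1+\Omega)(1-s)\big].
\end{equation}
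This vanishes at the point $D=(x_D,y_D)$ with
\begin{equation}
s_D=\frac{\lambda+n(1+\Omega)}{n(\lambda+1+\Omega)}\ .
\end{equation}
The condition $\partial_yE\geq0$ at $D$ is $x_D+y_D\leq ks_D^2$, or
\begin{equation}\label{cond}
k[\lambda+n(1+\Omega)]\geq4\Omega(1+\Omega)\lambda\ .
\end{equation}
Assume that it holds. Since $E=0$ and $y>0$ at $D$, we have $\Delta>0$ there.
The curve $y=S$ has slope $dy/dx=-\Delta$, and $S$ is concave in $s$, so the
curve descends for all $x\geq x_D$. The point $B$ lies strictly below it. If
$C\geq x_D$, it would follow that $y_B<y_D$, and $(\ast)$ would give $E(B)<0$,
a contradiction. Hence
\begin{equation}\label{explicit}
C<1-s_D^2=C_\infty\,\frac{\lambda(\lambda+n)}{(\lambda+1+\Omega)^2}\ .
\end{equation}
In the canonical case, (\ref{cond}) becomes $\gamma^2+\gamma\geq8$, or
$\gamma\geq2.372\ldots$, and we obtain
\begin{equation}\label{can3}
\frac{2m(r)}{r}<\frac89\,\frac{(\gamma+2)(\gamma+5)}{(\gamma+4)^2}\ .
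\end{equation}

Finally, let $\lambda\to\infty$ at fixed $\Omega$. The class of configurations
grows with $\gamma$, so by Sec. V the constant $C$ is non-decreasing. In
particular it stays bounded away from $x_c$, and $N(B)\geq C(nC-2\Omega)/2$
stays bounded away from zero. On the arc $AB$ the function $N/s$ is bounded
above, because $x<C_\infty$ and $y\leq\eta$. Since $y_B=N(B)/\lambda$,
Eq. (\ref{tail}) shows that the arc spans an interval in $\ell$ of length
\begin{equation}
L=\frac1\lambda\ln\frac{\eta}{y_B}=\frac{\ln\lambda}{\lambda}+O(\lambda^{-1}).
\end{equation}
From $\dot W=-N/s$ we get $n+1-W=O(L)$ on the arc. Equation (\ref{S}) can be
written as
\begin{equation}\label{aux}
(1-s)(ns-1)=y+s(n+1-W),
\end{equation}
and $1-s$ is bounded away from zero because $x\geq x_A$. Hence
$s=1/n+O(y+L)$, and (\ref{NS}) gives
\begin{equation}
N/s=\tfrac12(n+1)(n-1)^2+O(y+L).
\end{equation}
Integrating along the arc, with $\int y\,d\ell\leq\eta/\lambda$ and
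$L^2=O(\lambda^{-1})$, we find
\begin{equation}
n+1-W(B)=\tfrac12(n+1)(n-1)^2L+O(\lambda^{-1}).
\end{equation}
Equation (\ref{aux}) at $B$ now yields
$ns_B-1=\frac12(n^2-1)L+O(\lambda^{-1})$. Since $C=1-s_B^2$, we conclude that
\begin{equation}\label{asym}
C=C_\infty\Big[1-\frac{\ln\gamma}{\gamma}+O(\gamma^{-1})\Big].
\end{equation}

\section{Summary and Conclusions}

We have determined the supremum of $2m(r)/r$ for regular static spheres whose
radial pressure is non-negative and falls no faster than $r^{-(\gamma+4)}$. The
results are collected in Table \ref{T1}. Table \ref{T2} compares their
closed-form consequences with the earlier bounds in the canonical case.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $p+2p_T\leq\Omega\rho$ & DEC\\
\hline
Threshold $\gamma_c$ & $2\Omega-1$ & $2$\\
Supremum, $\gamma\leq\gamma_c$ & $2\Omega/(1+2\Omega)$ & $4/5$\\
Supremum, $\gamma>\gamma_c$ & $C$ & $C$\\
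Starting value $\eta$ & $\Omega^2/(1+2\Omega)$ & $0.896\ldots$\\
Upper estimate of $C$ &
$\frac{(\gamma+1)^2}{\gamma^2+4\gamma+3-2\Omega}$ &
$\frac{(\gamma+2)^2}{\gamma^2+6\gamma+4}$\\[4pt]
\hline
\end{tabular}
\caption{Optimal bounds on $2m/r$. The constant $C$ is the turning value of the
solution of Eq. (\ref{Abel}) through the point (\ref{A}). It is strictly larger
than the supremum for $\gamma\leq\gamma_c$.}
\label{T1}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Fastest allowed decay & $r^{-5}$ & $r^{-6}$ & $r^{-7}$ & $r^{-8}$\\
\hline
Best of (\ref{And}) and (\ref{Hod}) & $4/5$ & $6/7$ & $8/9$ & $8/9$\\
This work & $2/3$ & $9/13$ & $320/441$ & $3/4$\\
\hline
\end{tabular}
\caption{Upper bounds for $\Omega=1$, from Eqs. (\ref{can1}), (\ref{can2}) and
(\ref{can3}). The value $2/3$ is optimal. The other three new entries are upper
estimates of the optimal constant $C$.}
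\label{T2}
\end{table}

Below the threshold $\gamma_c$, radial pressure gives no advantage: the optimal
bound is that of a body supported by tangential stresses alone. Above the
threshold, the bound is approached by a thin shell carrying an atmosphere in
which $p\propto r^{-(\gamma+4)}$. The maximum of $2m/r$ occurs inside this
atmosphere. Its logarithmic thickness $L\simeq\ln\gamma/\gamma$ accounts for the
deficit in (\ref{asym}). Optimality here refers to the class defined by the
energy and decay conditions. We make no claim that the extremizing solutions are
stable, or that they arise from a particular field theory.

The proofs of the upper bounds use the decay condition only where $h>\Omega$,
and they use no assumption at infinity. The bounds can therefore also be read as
constraints on arbitrary bodies, compact or not. For example, take any regular
static sphere with $\rho\geq0$, $p\geq0$ and non-positive energy-momentum trace.
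If $2m/r$ exceeds $2/3$, its radial pressure must somewhere fall faster than
$r^{-5}$, and this exponent cannot be increased.

\end{document}
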